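\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\low}{\mathrm{low}}

\title{Optimal Weighted Spanners in MPC\\ via Long Clustering Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted graph on $n$ vertices has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, and this trade-off is optimal under Erd\H{o}s' girth conjecture. We give deterministic massively parallel algorithms that attain exactly this stretch and size, for all $k$:
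\begin{enumerate}
\item In linear MPC and in the Congested Clique, we need $O(1)$ rounds. The previous deterministic algorithm, by Cho, Dory, Maus, and de Vos, has stretch $O(k)$. The best randomized algorithms, by Chechik and Zhang for the Congested Clique, lose either a factor $1+\eps$ in the stretch or a factor $k$ in the size.
\item In sublinear MPC, we need $O(\log k)$ rounds. The best stretch known for weighted graphs in this number of rounds was $O(k^{1+\eps})$, even with randomization.
\end{enumerate}
On a graph with $m$ edges, both MPC algorithms use $O(m+n^{1+\gamma})$ total space, for an arbitrarily small constant $\gamma>0$. The main tool is a clustering step that does the work of $\Theta(k)$ iterations of the Baswana--Sen algorithm but adds asymptotically only as many edges as one of them.
\end{abstract}

\section{Introduction}

In the massively parallel computation (MPC) model~\cite{KSV10}, a graph with $n$ vertices and $m$ edges is spread over machines that communicate in synchronous rounds. The local space of a machine also bounds what it may send and receive in a round. It is $O(n)$ words in \emph{linear} MPC, and $O(n^\delta)$ words for a constant $\delta<1$ in \emph{sublinear} MPC. The sum of the local spaces is the \emph{total space}. In the related Congested Clique~\cite{LPPP05}, each vertex is a processor, and any two processors can exchange $O(\log n)$ bits per round.

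\paragraph{Spanners.}
An $\alpha$-spanner of an undirected graph is a subgraph in which no distance grows by more than the factor $\alpha$, called the \emph{stretch}. The greedy algorithm~\cite{ADDJS93} finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges in any weighted graph. Erd\H{o}s' girth conjecture implies that this is optimal. The greedy algorithm is sequential, however, and its standard parallel substitute, due to Baswana and Sen~\cite{BS07}, takes $k$ iterations and outputs $O(kn^{1+1/k})$ edges.

\paragraph{Constant-round algorithms.}
Dory, Fischer, Khoury, and Leitersdorf~\cite{DFKL21} obtained stretch $O(k)$ in $O(1)$ rounds using randomization. Chechik and Zhang~\cite{CZ22} gave randomized constant-round Congested Clique algorithms that are optimal on unweighted graphs. On weighted graphs they achieve either stretch $(1+\eps)(2k-1)$ with $O(n^{1+1/k})$ edges, or stretch $2k-1$ with $O(kn^{1+1/k})$ edges. Recently, Cho, Dory, Maus, and de Vos~\cite{CDMV26} gave a deterministic constant-round algorithm with stretch $O(k)$ and $O(n^{1+1/k})$ edges, for both linear MPC and the Congested Clique. They also point out that the algorithms of~\cite{CZ22} need too much total space to carry over to MPC.

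\paragraph{Sublinear MPC algorithms.}
Biswas, Dory, Ghaffari, Mitrovi\'c, and Nazari~\cite{BDGMN21} obtained stretch $O(k^{1+\eps})$ in $O(\log k)$ rounds, and~\cite{CDMV26} derandomized this. With $\tilde O(m+n^{1+\gamma})$ total space,~\cite{BDGMN21} also obtain stretch $O(k)$ and size $O(kn^{1+1/k})$, but only on unweighted graphs. They ask whether the optimal parameters can be reached in $\operatorname{poly}(\log k)$ rounds. So in all three models the following has been open, even for randomized algorithms.

\begin{question}\label{q:main}
Can $(2k-1)$-spanners of weighted graphs with $O(n^{1+1/k})$ edges be computed in as few rounds as the suboptimal spanners above?
\end{question}

\subsection{Contributions on Spanners}

We answer Question~\ref{q:main} positively and deterministically; see Table~\ref{tab:summary}. As in~\cite{CDMV26}, weights are positive integers bounded by a polynomial in $n$. Hidden constants may depend on $\gamma$, $\delta$, and this polynomial, but never on $k$.

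\paragraph{Linear MPC and Congested Clique (Section~\ref{sec:linear}).}

\begin{theorem}\label{thm:linear}
Let $\gamma>0$ be a constant. Given a weighted graph and an integer $k\ge1$, a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges can be computed deterministically in $O(1)$ rounds of linear MPC with $O(m+n^{1+\gamma})$ total space. It can also be computed deterministically in $O(1)$ rounds of the Congested Clique.
\end{theorem}

This lowers the stretch in the first main theorem of~\cite{CDMV26} from $O(k)$ to $2k-1$. In the Congested Clique it improves on both weighted results of~\cite{CZ22} and removes their randomness.

\paragraph{Sublinear MPC (Section~\ref{sec:sublinear}).}

\begin{theorem}\label{thm:sublinear}
Let $\gamma>0$ and $0<\delta<1$ be constants. Given a weighted graph and an integer $k\ge2$, a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges can be computed deterministically in $O(\log k)$ rounds of MPC with $O(n^\delta)$ local space and $O(m+n^{1+\gamma})$ total space.
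\end{theorem}

This answers the question of~\cite{BDGMN21} within the total space that they allow for unweighted $O(k)$-spanners. The round complexity equals the conditional $\Omega(\log k)$ lower bound that they derive for this problem from~\cite{DGPV08,GKU19}. That bound is for component-stable algorithms, a restriction we do not impose.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Model & Stretch & Size & Rounds & Total space & Deterministic & Reference\\
\hline\hline
Congested Clique & $2k-1$ & $O(kn^{1+1/k})$ & $O(1)$ & -- & no & \cite{CZ22}\\
Congested Clique & $(1+\eps)(2k-1)$ & $O(n^{1+1/k})$ & $O(1)$ & -- & no & \cite{CZ22}\\
Linear MPC, Congested Clique & $O(k)$ & $O(n^{1+1/k})$ & $O(1)$ & $O(m+n)$ & yes & \cite{CDMV26}\\
Linear MPC, Congested Clique & $2k-1$ & $O(n^{1+1/k})$ & $O(1)$ & $O(m+n^{1+\gamma})$ & yes & Theorem~\ref{thm:linear}\\
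\hline
Sublinear MPC, unweighted only & $O(k)$ & $O(kn^{1+1/k})$ & $O(\log k)$ & $\tilde O(m+n^{1+\gamma})$ & no & \cite{BDGMN21}\\
Sublinear MPC & $O(k^{1+\eps})$ & $O(n^{1+1/k})$ & $O(\log k)$ & $O(m+n)$ & yes & \cite{CDMV26}\\
Sublinear MPC & $2k-1$ & $O(n^{1+1/k})$ & $O(\log k)$ & $O(m+n^{1+\gamma})$ & yes & Theorem~\ref{thm:sublinear}\\
\hline
\end{tabular}}
\caption{Spanner algorithms. The graphs are weighted except where noted.}
\label{tab:summary}
\end{table}

\paragraph{What remains open.}
Our total space is $O(m+n)$ when $m\ge n^{1+\gamma}$, and also when $k$ is bounded (Proposition~\ref{prop:smallk}). When $m=n^{1+o(1)}$ and $k$ is unbounded, the MPC algorithms of~\cite{CDMV26} use less total space than ours. We neither achieve nor rule out optimal spanners with $O(m+n)$ total space in that range.

\section{Technical Overview}

Write $D\approx n^{1/k}$. An iteration of the Baswana--Sen algorithm increases the radius of the clusters by one edge, divides their number by $D$, and adds $O(nD)$ edges. In a weighted graph a vertex may pay in every iteration, namely for the edges lighter than the one along which it moves on. This causes the factor $k$ in the size. We use only $O(1)$ \emph{long steps}. Each increases the radius by $h=\Theta(k)$ and divides the number of clusters by $D^h$, yet adds only $O(nD)$ edges. We stop at radius about $k/2$ and join all pairs of clusters.

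\subsection{A Long Step in a Nutshell}

\paragraph{Thresholds.}
Sample the clusters at rate $D^{-h}$. The \emph{threshold} of a vertex is the least weight $\sigma$ such that it reaches a sampled cluster with $h$ edges of weight at most $\sigma$. An edge that is at least as heavy as the thresholds of its endpoints can be passed to the next step. We must span the others. Below its threshold, an average vertex sees only $O(D^h)$ clusters within $h$ hops. This resembles a bound on ball growth, but each vertex satisfies it in a different subgraph.

\paragraph{Carving in threshold order.}
We run the decomposition of Linial and Saks~\cite{LS93} with two changes. A vertex grows its ball only along edges below its own threshold, and vertices with larger thresholds go first. Because of this order, the first ball to capture an endpoint of an edge is always allowed to use that edge. The edges thus split into pieces, and an average vertex lies in $O(D)$ of them. Within a piece, the greedy algorithm deals with the weights. Pieces are small, so it keeps only $D$ edges per captured vertex and one edge per other vertex.

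\paragraph{Capped balls.}
The overlap bound fails for balls that reach the cap on the radius. Such balls are rare and meet few clusters, so we span their edges through the clusters. For edges well below the threshold, we can use cap $2h$, which makes capped balls so rare that we can join all pairs of clusters inside them. The remaining edges at a vertex have weights within a factor $4$ of each other. After splitting them into narrow weight classes, it suffices to connect the center of a capped ball to each cluster it meets.

\paragraph{Implementation.}
If the maximum degree is $D^{O(1)}$ and $h$ is a small multiple of $k$, then $O(h)$-hop neighborhoods have size $n^{\gamma/4}$ at most, and we can collect them all. This is the source of the term $n^{1+\gamma}$. Every random choice needs only constant independence and can be derandomized. High degrees are removed by contracting stars, which shrinks the graph enough to pay for a constant loss in the stretch.

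\subsection{Further Related Work}

Several of our ingredients are known. The short step and the joining of clusters in Section~\ref{sec:clustering} are from~\cite{BS07}. Random radii were used for spanners in~\cite{MPVX15,EN19}, and they give the optimal size on unweighted graphs. Lemma~\ref{lem:greedy} is a simple form of the Moore bound for unbalanced bipartite graphs~\cite{Hoory02}. We collect neighborhoods by the binning method of~\cite{CZ22,BCCDL24} and by graph exponentiation~\cite{LW10}. Contracting stars around a hitting set to deal with high degrees appears in~\cite{PY18,DFKL21}. Thinning a set in rounds until it fits on one machine follows~\cite{CDMV26}. The total space $\tilde O(m+n^{1+\gamma})$ is also the budget of the recent MPC distance oracles of Chang and Quek~\cite{CQ26}. To our knowledge, the long step, and its use of threshold order, are new.

\subsection*{Outline}
Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:clustering} sets up the clustering framework and handles bounded $k$. Section~\ref{sec:long} constructs long steps in graphs of small degree. Section~\ref{sec:general} proves Theorems~\ref{thm:linear} and~\ref{thm:sublinear}.

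\section{Notation, MPC Primitives, and Derandomization}\label{sec:prelim}

\subsection{Graphs}
Graphs are simple and undirected, $w(e)$ is the weight of an edge $e$, and $d_H$ is the weighted distance in $H$. We build the spanner $H$ by adding edges. An edge $e=\{u,v\}$ is \emph{settled} once $d_H(u,v)\le(2k-1)w(e)$. If all edges are settled, $H$ is a $(2k-1)$-spanner.

The number $n$ always refers to the input graph and is assumed large. Subroutines may run on graphs with at most $N\le n$ vertices. Logarithms are to base $2$. We assume $k\le\log n$, since otherwise we can use $\lfloor\log n\rfloor$ instead and get $O(n)$ edges. Let $D=D(k)$ be the smallest power of two that is at least $n^{1/k}$. Then
\begin{equation}\label{eq:D}
2\le D<2n^{1/k}\qquad\text{and}\qquad n\le D^k\le n^2 .
\end{equation}

\subsection{MPC Primitives}
A word has $O(\log n)$ bits. The local space is $O(n^\delta)$ words for a constant $0<\delta\le1$, so $\delta=1$ is linear MPC. Sorting and prefix sums take $O(1)$ rounds and linear total space, deterministically~\cite{Goodrich99,GSZ11}. Hence, by sorting the requests, every machine can \emph{fetch} any $O(n^\delta)$ words held elsewhere in $O(1)$ rounds, even if many machines ask for the same word. The next two results are used only for Theorem~\ref{thm:linear}.

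\begin{lemma}[{\cite[Theorem 3.2]{BDH18}}]\label{lem:cc}
A $T$-round MPC algorithm with $O(n)$ local space and $O(n^2)$ total space can be simulated in $O(T)$ rounds of the Congested Clique.
\end{lemma}

\begin{theorem}[\cite{CDMV26}]\label{thm:cdmv}
There are an integer constant $c_0\ge1$ and a deterministic $O(1)$-round linear MPC algorithm with $O(m+n)$ total space that, given $k\ge1$ and a graph with polynomially bounded positive integer weights, computes a $c_0k$-spanner with $O(n^{1+1/k})$ edges.
\end{theorem}

\subsection{Derandomization}
Let $t\ge4$ be an even constant, and let $X$ be a sum of $t$-wise independent indicator variables with $\E[X]=\mu$. Bellare and Rompel~\cite[Lemma 2.3]{BR94} show that $\Pr[|X-\mu|\ge a]\le 8((t\mu+t^2)/a^2)^{t/2}$ for all $a>0$. In particular,
\begin{equation}\label{eq:tail}
\Pr[X\le\mu/2]=O\bigl((1+\mu)^{-t/2}\bigr).
\end{equation}
Let $M=n^{O(1)}$ be a power of two. A seed of $O(\log n)$ bits determines $t$-wise independent values $y_x$, one for each $O(\log n)$-bit name $x$, each uniform on $\{0,1/M,\dots,(M-1)/M\}$; see~\cite{Vadhan12}. All our probabilities are powers of two of size at least $n^{-O(1)}$, so we may take $\Pr[y_x<p]=p$. We fix seeds by the method of conditional expectations, as in~\cite{CDMV26}.

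\begin{lemma}\label{lem:condexp}
Consider at most three functions $\Phi_i$ of an $O(\log n)$-bit seed. Suppose each is a sum of one term per machine, and each term is a nonnegative integer of size $n^{O(1)}$ that the machine can compute from its data and the seed. Then in $O(1)$ rounds we can find a seed with $\Phi_i\le3\E[\Phi_i]$ for all $i$.
\end{lemma}
\begin{proof}
Each machine sums its terms over all seeds, and adding these sums gives the expectations. Discard the functions that are identically zero. Then $\Psi=\sum_i\Phi_i/\E[\Phi_i]$ has expectation at most $3$. Fix the seed in $O(1)$ blocks of $\lfloor\frac\delta2\log n\rfloor$ bits. For each value of the next block, each machine sums its terms over all completions. We add these sums over the machines and choose the value that minimizes the conditional expectation of $\Psi$. In the end $\Psi\le3$.
\end{proof}

\section{Sampling and Clustering in MPC}\label{sec:clustering}

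\subsection{Sampling with Early Hits}
A hitting set for all lists of length $1/p$ would cost a logarithmic factor. We only need the first hit to come early on average. For a list $Q$ and a set $A$, the \emph{missed prefix} is the longest prefix of $Q$ with no element of $A$. Its length is $\miss(Q)$.

\begin{lemma}\label{lem:sample}
Let $U$ be a set of at most $n$ elements, let $Q_1,\dots,Q_s$ be $s=O(n)$ lists, each consisting of distinct elements of $U$, and let $p\in[n^{-2},1]$ be a power of two. In $O(1)$ rounds and linear total space we can compute $A\subseteq U$ with
\[
|A|=O(p|U|),\qquad \sum_i\miss(Q_i)^2=O(s/p^2),\qquad \sum_i\miss(Q_i)=O(s/p).
\]
The constants in these three bounds depend only on $\delta$.
\end{lemma}
\begin{proof}
The third bound follows from the second by Cauchy--Schwarz. Let $B$ be the largest power of two with $B^4\le n^\delta$. We use $t$-wise independence for a large even constant $t\ge6$ that depends on $\delta$.

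Suppose first that $p\ge B^{-3}$. Cut every list after $B^4$ entries, so that it fits on a machine, and let $A=\{x:y_x<p\}$. By~\eqref{eq:tail}, a list has $\miss\ge j$ with probability $O((1+pj)^{-t/2})$. Hence $\E[\miss^2]=O(p^{-2})$. Moreover, the expected number of lists in which all of the first $B^4$ entries are missed is $O(nB^{-t/2})<1/3$. Apply Lemma~\ref{lem:condexp} to this number, to $|A|$, and to the sum of $\miss^2$ over the cut lists. The first quantity becomes zero, so cutting did not change any missed prefix.

Now suppose that $p<B^{-3}$. Let $U'=\{x:y_x<1/B\}$, and split each list into blocks of $B^2$ consecutive entries. The expected number of full blocks with fewer than $B/2$ elements of $U'$ is $O(n^2B^{-t/2})<1/3$. By Lemma~\ref{lem:condexp}, we can ensure that there is no such block and that $|U'|\le3|U|/B$. Recurse with rate $pB$ on $U'$ and the lists $Q_i'$ obtained by deleting the elements outside $U'$. Every full block in the missed prefix of $Q_i$ contributes at least $B/2$ entries to that of $Q_i'$, so
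\[
\miss(Q_i)\le 2B\miss(Q_i')+B^2 .
\]
As $B^2\le1/p$, the bounds carry over with a constant loss. The recursion has depth $O(1/\delta)$.
\end{proof}

\subsection{Clusterings and Steps}
In the rest of this section the graph has at most $N\le n$ vertices, and $F$ is a set of edges that remain to be settled.

\begin{definition}
A \emph{clustering of radius $r$ for $F$} with color set $A\subseteq V$ gives every vertex $v$ incident to $F$ a \emph{color} $c(v)\in A$ such that
\[
d_H(v,c(v))\le r\,w(e)\qquad\text{whenever }v\in e\in F .
\]
\end{definition}
A clustering stays valid when $H$ grows or $F$ shrinks.

\begin{lemma}[Joining]\label{lem:join}
Let $c_1,c_2$ be clusterings for $F$ of radii $r_1,r_2$, where $r_1+r_2\le k-1$. Give the edge $\{u,v\}$ with $u<v$ the \emph{type} $(c_1(u),c_2(v))$. Adding a lightest edge of each type to $H$ settles all of $F$.
\end{lemma}
\begin{proof}
Let $e'=\{u',v'\}$ be the edge added for the type of $e=\{u,v\}$, so that $w(e')\le w(e)$. Going through the common colors, $d_H(u,u')\le2r_1w(e)$ and $d_H(v',v)\le2r_2w(e)$. Thus $d_H(u,v)\le(2r_1+2r_2+1)w(e)$.
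\end{proof}

\begin{definition}
A \emph{step of length $h$} starts from $F$ and a clustering of radius $r$ with color set $A$. It adds $O(ND)$ edges to $H$. It returns a set $F'\subseteq F$ and a clustering of radius $r+h$ for $F'$ with $O(|A|/D^h)$ colors, such that all edges of $F\setminus F'$ are settled.
\end{definition}

\begin{lemma}[Short step]\label{lem:short}
For $r\le k-1$, a step of length $1$ can be performed in $O(1)$ rounds and linear total space.
\end{lemma}
\begin{proof}
Let $Q(v)$ list the colors of the $F$-neighbors of $v$, ordered by the weight of the lightest $F$-edge from $v$ to that color. Apply Lemma~\ref{lem:sample} with $U=A$ and $p=1/D$ to get the new color set. Vertex $v$ adds its lightest edge to each color in its missed prefix. If there is a next color in $Q(v)$, it also adds its lightest edge to that color, which becomes $c'(v)$. In total $O(ND)$ edges are added.

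Let $e=\{u,v\}\in F$. If $c(u)$ lies in the missed prefix of $Q(v)$, then $v$ added an edge of weight at most $w(e)$ to a vertex of color $c(u)$. So $d_H(u,v)\le(2r+1)w(e)$, and $e$ is settled. Otherwise $c'(v)$ comes no later than $c(u)$ in $Q(v)$, so $d_H(v,c'(v))\le(r+1)w(e)$. Let $F'$ consist of the edges for which the second case holds at both endpoints.
\end{proof}

\paragraph{Putting the steps together.}
Let $R=\lfloor(k-1)/2\rfloor$.

\begin{lemma}\label{lem:assemble}
Suppose that, starting at radius $0$, we can perform $O(1)$ steps whose lengths sum to $R$. With $O(1)$ further rounds and linear total space, we obtain a $(2k-1)$-spanner with $O(ND)$ edges.
\end{lemma}
\begin{proof}
Start with $F=E$ and $c(v)=v$. The steps give a clustering $c_1$ of radius $R$ with $O(N/D^R)$ colors. If $k$ is odd, let $c_2=c_1$. If $k$ is even, obtain $c_2$ by one more short step. In both cases $c_2$ has radius $k-1-R$ and $O(N/D^{k-1-R})$ colors. Lemma~\ref{lem:join} settles the remaining edges. By~\eqref{eq:D}, it adds $O(N^2/D^{k-1})=O(ND)$ edges.
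\end{proof}

Using only short steps, we get the following.

\begin{proposition}\label{prop:smallk}
For every constant $\kappa$ and all $k<\kappa$, a $(2k-1)$-spanner with $O(ND)$ edges can be computed in $O(1)$ rounds and linear total space.
\end{proposition}

\section{Long Steps in Graphs of Small Degree}\label{sec:long}

Fix an integer constant $C\ge2$, and put
\[
\eps=\frac{\min\{\gamma,\delta\}}{32C},\qquad \kappa=\lceil2/\eps\rceil\ge64C .
\]
This section proves the following proposition.

\begin{proposition}\label{prop:low}
Let $k\ge\kappa$, and let $G$ have at most $N\le n$ vertices and maximum degree at most $\Delta=D^C$. Then a $(2k-1)$-spanner of $G$ with $O(ND)$ edges can be computed
\begin{enumerate}
\item in $O(1)$ rounds with $O(n^{1+\gamma})$ total space if $\delta=1$, and
\item in $O(\log k)$ rounds with $O(Nn^\gamma+n^\delta)$ total space if $\delta<1$.
\end{enumerate}
\end{proposition}

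Let $h_0=\lfloor\eps k\rfloor$, $\ell=4h_0-1$, and $S=\Delta^{\ell+1}$. By~\eqref{eq:D} and the choice of $\eps$,
\begin{equation}\label{eq:params}
h_0\ge\max\{2,\eps k/2\},\qquad S^4\le n^{\min\{\gamma,\delta\}},\qquad S\le D^{k/8}<D^{\lfloor k/2\rfloor}.
\end{equation}

\subsection{Preprocessing}
Let $\Gamma(v)$ be the union of all walks from $v$ with at most $\ell$ edges. It has at most $S$ vertices and at most $S$ edges.

\begin{lemma}\label{lem:balls}
Within the bounds of Proposition~\ref{prop:low}, each $\Gamma(v)$ can be gathered on one machine, called the \emph{host} of $v$.
\end{lemma}
\begin{proof}
For $\delta<1$ we double the radius $O(\log\ell)$ times. Each time, $v$ fetches the current neighborhoods of all vertices in its own. This takes $O(S^2)$ words per vertex.

For $\delta=1$, split the edges into $\ell\Delta$ bins of at most $\lceil n/\ell\rceil$ edges each. A \emph{window} is a union of $\ell$ bins. It has $O(n)$ edges, and every walk with at most $\ell$ edges lies in some window. There are $\binom{\ell\Delta}{\ell}\le(4\Delta)^\ell\le S^2$ windows. Split the vertices into $S$ groups of size at most $\lceil n/S\rceil$. For each window and each group, one machine fetches the window. For each $v$ in the group, it outputs the edges on walks from $v$ of at most $\ell$ edges within the window. This is $O(n)$ words per machine. Sorting the output and removing duplicates gives every $\Gamma(v)$. We used at most $S^3\le n^\gamma$ machines.
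\end{proof}

We reserve $O(S^2)$ words for each vertex on its host. From now on, the host of $v$ can fetch $O(1)$-word labels of all vertices and edges of $\Gamma(v)$ in $O(1)$ rounds.

\subsection{Carving in Threshold Order}
We first bound the output of the greedy algorithm on a small piece. The algorithm scans the edges by nondecreasing weight. It keeps an edge unless its endpoints are already joined by a path of at most $2k-1$ kept edges. This settles every edge of the piece.

\begin{lemma}\label{lem:greedy}
Suppose a graph has $s<D^{\lfloor k/2\rfloor}$ vertices, and every edge has an endpoint in a set $I$. Then the greedy algorithm keeps at most $D|I|+s$ edges.
\end{lemma}
\begin{proof}
The kept graph has no cycle with at most $2k$ edges. Repeatedly delete from it a vertex of $I$ of degree at most $D$, or any vertex of degree at most $1$. If this deletes everything, the bound follows. Otherwise, all remaining degrees are at least $2$, and those in $I$ exceed $D$. One of any two adjacent vertices lies in $I$. So every non-backtracking walk has at least $D$ non-backtracking extensions by two edges. Hence from any remaining vertex there are at least $D^{\lfloor k/2\rfloor}$ such walks with $2\lfloor k/2\rfloor$ edges. Two of them end at the same vertex, and their union contains a cycle with at most $2k$ edges. This is a contradiction.
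\end{proof}

In the next lemma, $G'$ is a disjoint union of subgraphs of $G$ that contains $O(1)$ copies of each vertex of $G$. A copy has the same host as its original.

\begin{lemma}[Carving]\label{lem:carve}
Let $1\le\rho\le\ell$. Give each vertex $x$ of $G'$ a threshold $\sigma(x)\in\mathbb N\cup\{\infty\}$ and an integer cost $0\le a_x\le n^{O(1)}$. Assume that every edge $e$ of $G'$ has an endpoint $v$ with $w(e)<\sigma(v)$. In $O(1)$ rounds we can add $O(ND)$ edges to $H$ and find a set $T$ of vertices of $G'$ with
\[
\sum_{x\in T}a_x=O\Bigl((2D)^{1-\rho}\sum_xa_x\Bigr),
\]
such that every edge $e$ of $G'$ is either settled or \emph{assigned} to some $x\in T$. In the latter case $w(e)<\sigma(x)$, and each endpoint of $e$ is reached from $x$ by a walk in $G'$ with at most $\rho$ edges, all lighter than $\sigma(x)$.
\end{lemma}
\begin{proof}
Order the vertices of $G'$ by nonincreasing threshold, breaking ties by name. Let $d_x(u)$ be the least number of edges on a walk from $x$ to $u$ in $G'$ whose edges are all lighter than $\sigma(x)$. Take $6$-wise independent values $y_x$. For pairs with $d_x(u)\le\rho-1$, we say that
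\[
x\text{ \emph{captures} }u\ \text{ if }\ y_x<(2D)^{-d_x(u)},\qquad
x\text{ \emph{touches} }u\ \text{ if }\ y_x<(2D)^{1-d_x(u)}.
\]
Let $T=\{x:y_x<(2D)^{1-\rho}\}$. Let $Z_u$ be the number of vertices $x$ such that $x$ touches $u$ and no vertex before $x$ captures $u$.

\emph{Choosing the seed.}
Fix $u$, and let $x_1,x_2,\dots$ be the vertices with $d_x(u)\le\rho-1$, in order. Put $\pi_i=(2D)^{-d_{x_i}(u)}\le1$ and $\mu_i=\pi_1+\dots+\pi_i$. The vertex $x_i$ touches $u$ with probability at most $2D\pi_i$. Conditioned on $y_{x_i}$, the other values are $4$-wise independent. So by~\eqref{eq:tail}, none of $x_1,\dots,x_{i-1}$ captures $u$ with conditional probability $O((1+\mu_{i-1})^{-2})$. Since $1+\mu_i\le2(1+\mu_{i-1})$,
\[
\E[Z_u]=O(D)\sum_i\frac{\pi_i}{(1+\mu_{i-1})(1+\mu_i)}
=O(D)\sum_i\Bigl(\frac1{1+\mu_{i-1}}-\frac1{1+\mu_i}\Bigr)=O(D).
\]
The host of $u$ can compute $Z_u$ from the seed. By Lemma~\ref{lem:condexp}, we find a seed for which $\sum_uZ_u=O(ND)$ and the stated bound on $\sum_{x\in T}a_x$ holds.

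\emph{Forming the pieces.}
Every vertex captures itself. Let $f(u)$ be the first vertex that captures $u$, so that $\sigma(f(u))\ge\sigma(u)$. The sets $I_x=\{u:f(u)=x\}$ partition the vertices. Give the edge $e=\{u,v\}$ to the earlier of $f(u)$ and $f(v)$, say $x=f(u)$. Then
\[
\sigma(x)\ge\max\{\sigma(u),\sigma(v)\}>w(e),
\]
and hence $d_x(v)\le d_x(u)+1\le\rho$. For $x\in T$, these are the properties required of an assigned edge.

\emph{Settling the other pieces.}
Let $x\notin T$. Let $E_x$ be the set of edges given to $x$, and let $V_x$ be the set of their endpoints. Consider $e=\{u,v\}\in E_x$ with $f(u)=x$. Since $x$ captures $u$ and $x\notin T$, we have $d_x(u)\le\rho-2$. Thus $d_x(v)\le d_x(u)+1\le\rho-1$, and $x$ touches both $u$ and $v$. By the choice of $x$, no earlier vertex captures either of them. So $x$ is counted in $Z_u$ and in $Z_v$. This shows that
\[
\sum_{x\notin T}|V_x|\le\sum_uZ_u=O(ND).
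\]
The piece $E_x$ lies in $\Gamma(x)$, and the host of $x$ runs the greedy algorithm on it. Every edge of $E_x$ has an endpoint in $I_x$, and $|V_x|\le S$. By~\eqref{eq:params} and Lemma~\ref{lem:greedy}, at most $D|I_x|+|V_x|$ edges are kept. These numbers sum to $O(ND)$.
\end{proof}

\subsection{The Long Step}

\begin{lemma}[Long step]\label{lem:long}
Let $h_0\le h<2h_0$ and $r+h\le R$. After the preprocessing, a step of length $h$ from radius $r$ can be performed within the bounds of Proposition~\ref{prop:low}.
\end{lemma}

We are given $F$ and a clustering $c$ of radius $r$ with color set $A$. In this subsection all walks use edges of $F$, and all vertices are incident to $F$. Note that $2h+1\le\ell$ and $r+2h+1\le2R+1\le k$.

Let $w_0(z)$ be the least weight of an $F$-edge at $z$. The \emph{bottleneck} $b(P)$ of a walk $P$ is the largest weight on it. The empty walk at $z$ has bottleneck $w_0(z)$. So for every walk $P$ that ends at $z$,
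\begin{equation}\label{eq:end}
d_H(z,c(z))\le r\,w_0(z)\le r\,b(P).
\end{equation}

\paragraph{Sampling the colors.}
For $j\in\{h,2h\}$, let $t_j(v,a)$ be the least bottleneck of a walk with at most $j$ edges from $v$ to a vertex of color $a$. Let $Q_j(v)$ list the colors with finite $t_j(v,a)$ in nondecreasing order of this value. The host of $v$ can compute both lists. Apply Lemma~\ref{lem:sample} to all of them, with $U=A$ and $p=D^{-h}$, and call the result $A'$. Define
\[
\sigma_j(v)=\min_{a\in A'}t_j(v,a),\qquad K_j(v)=\{a:t_j(v,a)<\sigma_j(v)\},
\]
where the minimum may be $\infty$. The set $K_j(v)$ lies in the missed prefix of $Q_j(v)$. Hence
\begin{equation}\label{eq:K}
|A'|=O(|A|/D^h),\qquad \sum_v|K_h(v)|=O(ND^h),\qquad \sum_v|K_{2h}(v)|^2=O(ND^{2h}).
\end{equation}

\paragraph{The new clustering.}
Call a walk \emph{useful} if it has at most $2h+1$ edges and ends at a vertex whose color is in $A'$. We define its \emph{value} recursively. The empty walk at $z$ has value $r\,w_0(z)$. If $P$ consists of an edge $e$ followed by a walk $P^-$, then
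\[
\val(P)=\val(P^-)+\max\bigl\{w(e),\,\lceil\val(P^-)/k\rceil\bigr\}.
\]
The second term in the maximum keeps the trees in Claim~\ref{cl:promote} shallow. A useful walk with $j$ edges satisfies
\begin{equation}\label{eq:val}
\val(P)\le(r+j)\,b(P).
\end{equation}
Indeed, $b(P^-)\le b(P)$, so by induction $\val(P^-)\le(r+j-1)b(P)\le k\,b(P)$. The maximum is therefore at most $b(P)$.

Let $\lambda(v)$ be the least value of a useful walk from $v$, or $\infty$ if there is none. The host of $v$ computes it, together with a walk $P_v$ that attains it.

\begin{claim}\label{cl:promote}
By adding $O(ND)$ edges to $H$, we can give each $v$ with $\lambda(v)<\infty$ a color $c'(v)\in A'$ such that $d_H(v,c'(v))\le\lambda(v)$. This takes $O(1)$ rounds if $\delta=1$, and $O(\log k)$ rounds otherwise.
\end{claim}
\begin{proof}
If $D\ge k$, add every $P_v$ to $H$, and let $c'(v)$ be the color of its last vertex. This adds at most $kN\le ND$ edges. The distance bound follows from~\eqref{eq:end} and the definition of the value.

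If $D<k$, each $v$ with a nonempty $P_v$ adds only the first edge $e=\{v,u\}$ of $P_v$, and points to $u$. The rest of $P_v$ is a useful walk from $u$, so
\[
\lambda(v)\ge\lambda(u)+w(e)\qquad\text{and}\qquad\lambda(v)\ge(1+1/k)\lambda(u).
\]
By the first inequality, the pointers form a forest. Let $z$ be the root of the tree containing $v$. Then $P_z$ is empty, so $c(z)\in A'$ and $d_H(z,c(z))\le\lambda(z)$. Also $d_H(v,z)\le\lambda(v)-\lambda(z)$. We set $c'(v)=c(z)$.

If $\delta=1$, a single machine finds all the roots. Otherwise we use pointer jumping. Finite values of $\lambda$ are integers of size $n^{O(1)}$, so by the second inequality the depth is $O(k\log n)$. Since $n\le D^k<k^k$, this is $k^{O(1)}$, and $O(\log k)$ rounds suffice.
\end{proof}

Let $F'$ be the set of edges $e=\{u,v\}\in F$ with $\lambda(u),\lambda(v)\le(r+h)w(e)$. Then $c'$ is a clustering of radius $r+h$ for $F'$ with color set $A'$. It remains to settle $F\setminus F'$. Call an edge $e$ of this set \emph{light} if $w(e)<\sigma_{2h}(v)$ for some endpoint $v$, and \emph{critical} otherwise.

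\paragraph{Light edges.}
Apply Lemma~\ref{lem:carve} to the graph of light edges, with
\[
\sigma=\sigma_{2h},\qquad \rho=2h,\qquad a_x=|K_{2h}(x)|^2 .
\]
Suppose $e$ is assigned to $x\in T$. Each endpoint of $e$ is reached from $x$ by a walk with at most $2h$ edges and bottleneck less than $\sigma_{2h}(x)$. This includes the case of the empty walk, for then $x\in e$ and the bottleneck is $w_0(x)\le w(e)$. So both endpoints have their colors in $K_{2h}(x)$.

Now apply Lemma~\ref{lem:join} to the assigned edges, with $c_1=c_2=c$. This is allowed because $2r\le k-1$, and it settles them all. By~\eqref{eq:K}, the number of types is at most
\[
\sum_{x\in T}a_x=O\bigl((2D)^{1-2h}ND^{2h}\bigr)=O(ND).
\]

\paragraph{Critical edges.}
The critical edges at a vertex have nearly equal weights.

\begin{claim}\label{cl:critical}
Let $e$ be critical. Then $w(e)<\sigma_h(v)$ for some endpoint $v$. Moreover, both endpoints $z$ satisfy $\sigma_{2h}(z)\le w(e)<4\sigma_{2h}(z)$.
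\end{claim}
\begin{proof}
As $e\notin F'$, some endpoint $v$ has $\lambda(v)>(r+h)w(e)$. By~\eqref{eq:val}, $\lambda(v)\le(r+h)\sigma_h(v)$. Hence $w(e)<\sigma_h(v)$.

Let $z$ be either endpoint, and put $\sigma=\sigma_{2h}(z)$. Since $e$ is not light, $\sigma\le w(e)$. By~\eqref{eq:val}, there is a useful walk from $z$ with at most $2h$ edges and value at most $(r+2h)\sigma\le k\,w(e)$. If $z\ne v$, putting $e$ in front of it gives a useful walk from $v$ and raises the value by exactly $w(e)$. In either case,
\[
(r+h)w(e)<\lambda(v)\le(r+2h)\sigma+w(e).
\]
So $w(e)<\frac{r+2h}{r+h-1}\,\sigma\le4\sigma$, because $h\ge2$.
\end{proof}

Let $\eta=\eps/2$, and put each critical edge $e$ in the class $\lfloor\log_{1+\eta}w(e)\rfloor$. By Claim~\ref{cl:critical}, each vertex is incident to $O(1/\eps)=O(1)$ classes. Let $G'$ be the disjoint union of the graphs formed by the classes. We identify a copy of a vertex with its original when evaluating $\sigma_h$, $t_h$, and $K_h$. Again by Claim~\ref{cl:critical}, we may apply Lemma~\ref{lem:carve} to $G'$ with
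\[
\sigma=\sigma_h,\qquad \rho=h,\qquad a_x=h\,|K_h(x)| .
\]
For every $x\in T$ and every color $a\in K_h(x)$, add to $H$ a walk that attains $t_h(x,a)$. By~\eqref{eq:K} and $h\le2^{h-1}$, the number of edges added is at most
\[
\sum_{x\in T}a_x=O\bigl((2D)^{1-h}\,hND^h\bigr)=O(ND).
\]

Suppose $e=\{u,v\}$ is assigned to $x$. Then $u$ is reached from $x$ by a walk of at most $h$ edges, all in the class of $e$ and lighter than $\sigma_h(x)$. Its bottleneck is less than $\sigma_h(x)$ and at most $(1+\eta)w(e)$; for the empty walk it is $w_0(x)\le w(e)$, as before. Hence $c(u)\in K_h(x)$ and $t_h(x,c(u))\le(1+\eta)w(e)$. The walk added for $x$ and $c(u)$, together with~\eqref{eq:end}, gives
\[
d_H(x,c(u))\le(h+r)(1+\eta)\,w(e)\le(r+2h)\,w(e),
\]
where we used $\eta(r+h)\le\eps k/2\le h$. Adding $d_H(u,c(u))\le r\,w(e)$ yields $d_H(u,x)\le2(r+h)w(e)\le2R\,w(e)$. The same bound holds for $v$. Thus $d_H(u,v)\le4R\,w(e)\le(2k-2)w(e)$, and $e$ is settled.

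\paragraph{Putting everything together.}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
The construction above adds $O(ND)$ edges, settles $F\setminus F'$, and returns a clustering of radius $r+h$ for $F'$ with $O(|A|/D^h)$ colors. Apart from Claim~\ref{cl:promote}, it consists of $O(1)$ fetches, sorts, and calls to Lemmas~\ref{lem:sample} and~\ref{lem:carve}. Each vertex stores $O(S)$ colors, each with a walk of at most $\ell\le S$ edges. This fits in the $O(S^2)$ words reserved for it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
We have $R\ge k/4\ge h_0$. So $R$ is a sum of $\lfloor R/h_0\rfloor\le1/\eps$ integers from $[h_0,2h_0)$. Run Lemma~\ref{lem:balls} once, perform long steps of these lengths, and apply Lemma~\ref{lem:assemble}.
\end{proof}

\section{Application: Spanners of General Graphs}\label{sec:general}

\subsection{Reducing the Degree}

\begin{lemma}\label{lem:degree}
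For every integer constant $\beta\ge1$ there is an integer $C\ge4\beta$, depending only on $\beta$ and $\delta$, for which the following holds. Let $k\ge C$, and let $G$ have at most $N\le n$ vertices. In $O(1)$ rounds and linear total space we can compute
\begin{itemize}
\item a subgraph $G^\low$ of maximum degree at most $D^C$,
\item a set of at most $N$ \emph{star edges}, and
\item a graph $G^*$ on at most $N/D^\beta$ vertices, whose edges are represented by distinct edges of $G$ of the same weights.
\end{itemize}
If $H$ contains the star edges and the representatives of an $\alpha$-spanner of $G^*$, then $d_H(u,v)\le(3\alpha+2)w(e)$ for every edge $e=\{u,v\}$ of $G$ outside $G^\low$.
\end{lemma}
\begin{proof}
Let $g\ge\beta$ be an integer constant chosen below, and put $d=D^{2g}$ and $C=4g$. Every vertex \emph{marks} its $d$ lightest edges, or all its edges if it has fewer. Each vertex of degree at least $d$ forms the list of the other endpoints of the edges it marked. Apply Lemma~\ref{lem:sample} to these lists with $p=D^{-g}$. Let $A$ consist of
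\begin{enumerate}
\item the $O(N/D^g)$ sampled vertices,
\item the vertices whose list is missed entirely, which number $O(N/(pd))=O(N/D^g)$, and
\item the vertices incident to more than $d^2$ marked edges, which number at most $2N/d$.
\end{enumerate}
These constants depend only on $\delta$, and $D\ge2$. So we can choose $g$ such that $|A|\le N/D^\beta$.

For $v\in A$ let $c(v)=v$. If $v\notin A$ has a neighbor in $A$, its lightest edge to $A$ is its star edge, and $c(v)$ is the other endpoint. An edge $e$ is \emph{covered} if each of its endpoints is in $A$ or has a star edge of weight at most $w(e)$. Let $G^\low$ consist of the uncovered edges.

Suppose the condition fails for $e=\{u,v\}$ at $v$. Then $v\notin A$, and no edge of weight at most $w(e)$ leads from $v$ to $A$. In particular $u\notin A$. Moreover, $v$ marked $e$. Otherwise its $d$ marked edges would all have weight at most $w(e)$, so its list would be missed entirely and $v$ would be in $A$. Thus $G^\low$ consists of marked edges between vertices outside $A$, and its maximum degree is at most $d^2=D^C$.

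The graph $G^*$ has vertex set $A$. Distinct $a,a'\in A$ are adjacent if some covered edge has endpoints of colors $a$ and $a'$. A lightest such edge represents $\{a,a'\}$ and gives it its weight. A representative and its at most two star edges join $a$ to $a'$ with at most three times that weight. So a covered edge $e=\{u,v\}$ has $d_H(c(u),c(v))\le3\alpha\,w(e)$. The star edges of $u$ and $v$ add at most $2w(e)$.
\end{proof}

\subsection{Linear MPC and Congested Clique}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\delta=1$ and $\beta=6c_0$, with $c_0$ from Theorem~\ref{thm:cdmv}. Take $C$ from Lemma~\ref{lem:degree}, and then $\kappa\ge64C$ from Section~\ref{sec:long}. If $k<\kappa$, use Proposition~\ref{prop:smallk}. Otherwise apply Lemma~\ref{lem:degree} with $N=n$, and add the star edges to $H$. Proposition~\ref{prop:low} settles the edges of $G^\low$ by adding $O(nD)$ edges.

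Pad $G^*$ with isolated vertices to $n'=\lceil n/D^\beta\rceil$ vertices. By~\eqref{eq:D} and $k\ge4\beta$, we have $n'\ge\sqrt n$, so the weights are polynomial in $n'$. Run Theorem~\ref{thm:cdmv} on $G^*$ with parameter $k'=\lfloor k/(3c_0)\rfloor\ge k/\beta$, letting each machine simulate several smaller ones. The resulting spanner has $O(n'\cdot n^{1/k'})=O(n'D^\beta)=O(n)$ edges, and we add their representatives to $H$. By Lemma~\ref{lem:degree}, every edge outside $G^\low$ now has stretch at most $3c_0k'+2\le k+2\le2k-1$.

In total we used $O(nD)=O(n^{1+1/k})$ edges, $O(1)$ rounds, and $O(m+n^{1+\gamma})$ space. For the Congested Clique, take $\gamma=1/2$ and apply Lemma~\ref{lem:cc}.
\end{proof}

\subsection{Sublinear MPC}\label{sec:sublinear}

Theorem~\ref{thm:cdmv} is not available in this model, so we recurse on $G^*$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
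Let $\beta=7$, and take $C$ and $\kappa$ as before. Put $G_0=G$, $k_0=k$, and $N_0=n$, and write $D_j=D(k_j)$. As long as $k_j\ge\kappa$, apply Lemma~\ref{lem:degree} to $G_j$ with parameter $k_j$, and set
\[
G_{j+1}=G_j^*,\qquad k_{j+1}=\lfloor k_j/3\rfloor,\qquad N_{j+1}=\lfloor N_j/D_j^7\rfloor .
\]
Every edge keeps a pointer to the edge of $G$ that represents it. After $J=O(\log k)$ levels, each taking $O(1)$ rounds, we have $1\le k_J<\kappa$.

Now compute a $(2k_j-1)$-spanner of $G_j^\low$ for every $j<J$ by Proposition~\ref{prop:low}, and a $(2k_J-1)$-spanner of $G_J$ by Proposition~\ref{prop:smallk}. These computations run in parallel on disjoint sets of machines and take $O(\log k)$ rounds. Output the representatives of all these spanners and of all star edges.

\emph{Stretch.} We have $3(2k_{j+1}-1)+2\le2k_j-1$. So by Lemma~\ref{lem:degree} and downward induction on $j$, the edges chosen at levels $j,\dots,J$ form a $(2k_j-1)$-spanner of $G_j$.

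\emph{Size.} Level $j$ contributes $O(N_jD_j)$ edges. Since $k_{j+1}\ge k_j/6$, we have $D_{j+1}<2n^{6/k_j}\le D_j^7$. Hence $N_{j+1}D_{j+1}\le N_j\le N_jD_j/2$, and the total is $O(nD)=O(n^{1+1/k})$.

\emph{Space.} The degree reductions run one after another in $O(m+n)$ space. The parallel computations use $O(m+\sum_j(N_jn^\gamma+n^\delta))=O(m+n^{1+\gamma})$ space.
\end{proof}

\end{document}
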